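# The continuum limit of 1+1 Causal Dynamical Triangulations with weakly coupled matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recast 1+1 Causal Dynamical Triangulations with matter as a spin chain laid out along the time direction. We use the chain to prove that, for every finite spin system with sufficiently weak nearest-neighbour couplings, the sum over geometries and spins has a continuum limit, equal to the propagator of pure gravity. This covers the annealed Ising model at high temperature and unrestricted hard dimers at small activity.

**Contents.** 1 Introduction · 2 Definition of the model · 3 The dual spin chain · 4 Computing amplitudes using the dual spin chain · 5 Renormalization group · 6 Discussion

## 1 Introduction

A lattice theory of quantum gravity needs a continuum limit that survives the addition of matter. For Causal Dynamical Triangulations (CDT) in 1+1 dimensions, the limit without matter was found by Ambjørn and Loll [1]. Ansari and Markopoulou [2] rederived it by treating triangles as spins, and proposed that a spin description could accommodate matter.

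The continuum limits obtained since then rest on exact solvability. This is so for pure gravity [3], for a curvature weight [4], for hard dimers with some configurations forbidden [5, 6, 7], and for a dense loop model [8]. For the Ising model there are results on a fixed random triangulation [9, 10]. When spins and geometry are summed together (the annealed model), there are simulations [11] and rigorous bounds on the critical line [12, 13, 14]. To our knowledge, no continuum limit has been established for this model at any nonzero coupling.

In this paper we establish the limit for all sufficiently weak couplings, with no assumption of solvability or symmetry. The idea is to build all the time strips together, from left to right. This turns the sum over geometries into a Markov chain on finitely many spins, one for each strip, whose correlations we can control uniformly in the number of strips.

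In section 2 we define the model, recall the pure solution and state the result. In section 3 we introduce the chain. In section 4 we show that distant strips decouple exponentially. In section 5 we construct the critical point and take the continuum limit. We end with a few observations.

## 2 Definition of the model

A history is a causal triangulation of the cylinder, with slices $0,\dots,T$ of lengths $l_0,\dots,l_T$ and one marked edge on slice 0. Strip $t$ lies between slices $t-1$ and $t$. Its triangles have type $U$ if their spacelike edge is on the lower slice, and type $D$ otherwise.

Each triangle carries a spin from a finite set $S$, with strictly positive a priori probabilities $\nu$. A *letter* is an element of $A=\{U,D\}\times S$, that is, a type and a spin. The assumptions are:

1. *Fixed topology:* every slice is a circle with $l_t\ge1$.
2. *Nearest-neighbour action:* a timelike edge contributes a real function $J_T$ of the letters to its left and right. An interior spacelike edge contributes a real function $J_S$ of the spins below and above it.
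3. *Weak coupling:* $|J_T|,|J_S|\le\varepsilon$.

The Euclidean amplitude, for $l_0=l$ and with $N$ the number of triangles, is

$$G(l;g,y;T)=\sum_{\text{histories}}g^{N}y^{l_T}\sum_{\text{spins}}\ \prod_{\text{triangles}}\nu\ \exp\Big(\sum J_T+\sum J_S\Big).\tag{1}$$

The following models are included.

- **Ising and Potts spins on triangles at high temperature**, with couplings of either sign. The Ising case is the model of [12].
- **Ising spins on vertices at low temperature**, with the spins on each boundary circle constrained to agree. Its domain walls are the graphs of the high-temperature expansion of the previous model. The prefactors in this duality only rescale $g$ and the boundary weights.
- **Unrestricted hard dimers of small real activity $\xi$.** Take $s\in\{\pm1\}^3$, one component for each side of the triangle, with $\nu(s)=\frac18\big(1+\frac14(s_1+s_2+s_3)\big)$. Give each interior edge $e$ the weight $1+16\xi s_es'_e$. Each $4s_e$ has mean 1, and products of two or three different components have mean 0. Expanding in $\xi$ therefore gives exactly the hard dimer sum.

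### 2.1 Review of the generating function method

Without matter, the strips can be summed one at a time [1]. In terms of the effective spins of [2],

$$\Sigma_0=gy,\qquad \Sigma_{n+1}=\frac{g^2}{1-\Sigma_n},\qquad G=\Big(\frac{\Sigma_T(y)}g\Big)^l-\Big(\frac{\Sigma_T(0)}g\Big)^l.\tag{2}$$

Put $g=\frac12e^{-\Lambda a^2/2}$ and $\Sigma=\frac12e^{-aX}$. As $a\to0$, the recursion becomes $\partial_\tau X=\Lambda-X^2$. The solution with initial value $Y$ is

$$X(\tau,Y)=\sqrt\Lambda\,\frac{Y+\sqrt\Lambda\tanh\sqrt\Lambda\tau}{\sqrt\Lambda+Y\tanh\sqrt\Lambda\tau},\tag{3}$$

which reads $Y/(1+Y\tau)$ at $\Lambda=0$.

With matter, summing a strip generates interactions of every range along the slice below, and (2) no longer closes. We prove that its continuum limit nevertheless survives.

**Theorem.** *For every $(S,\nu)$ there is $\varepsilon_0>0$ such that, for all couplings with $\varepsilon\le\varepsilon_0$, there are positive constants $g_c,x_c,y_c,c_1,c_2,c_3$ with the following property. Fix $\Lambda\ge0$ and $Y,L,\tau>0$, and let $a\to0$ with*

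$$g=g_ce^{-c_1\Lambda a^2},\qquad y=y_ce^{-c_2Ya},\qquad al\to c_3L,\qquad aT\to\tau .$$

*Then*

$$x_c^{\,l}\,G(l;g,y;T)\longrightarrow e^{-LX(\tau,Y)}-e^{-LX(\tau,\infty)}.\tag{4}$$

The right side is the Laplace transform in $L'$ of the Ambjørn–Loll propagator

$$\sqrt{\frac L{L'}}\ \frac{\sqrt\Lambda\;e^{-\sqrt\Lambda(L+L')\coth\sqrt\Lambda\tau}}{\sinh\sqrt\Lambda\tau}\ I_1\!\left(\frac{2\sqrt{\Lambda LL'}}{\sinh\sqrt\Lambda\tau}\right).$$

## 3 The dual spin chain

The construction builds on the description of causal triangulations as heaps of dimers [4, 15]. Its transition probabilities are an instance of Abbes' Markov measures for heaps acting on a finite set [16], and its moves resemble sink popping [17].

We write $\operatorname{osc}f=\max f-\min f$. The constants $C,c>0$ depend only on $(S,\nu)$ and may change from line to line. From now on a letter with spin $s$ has weight $\nu(s)/2$, so that $\nu$ is a probability on $A$.

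### 3.1 Moves

Take $n$ strips. A *state* $\omega\in A^n$ records the next triangle to be laid in each strip. Slice $t$ is *ready* if $\omega_t$ has type $D$ and $\omega_{t+1}$ has type $U$, so that these triangles can be glued. For $t=0,n$ the condition on the missing strip is dropped. Some slice is always ready, and adjacent slices are never both ready.

A *move* at a ready slice $t$ lays the two triangles and draws two new letters. Its weight is

$$W_t(\omega,\omega')=e^{z_t+J_S(\omega_t,\omega_{t+1})}\prod_{s=t,t+1}\nu(\omega'_s)\,e^{J_T(\omega_s,\omega'_s)}.\tag{5}$$

For $t=0,n$ we omit $J_S$ and the missing strip. The real numbers $z_t$ are the fugacities. We allow the couplings to vary from strip to strip.

We also allow a cyclic *boundary word* $\sigma=\sigma_1\cdots\sigma_l$ of spins below slice 0. The state then includes a clock $i\in\mathbb Z/l$. A move at slice 0 advances the clock and carries an extra factor $e^{J_S(\sigma_i,\omega_1)}$. A free boundary is described by a blank symbol $\circ$ with $J_S(\circ,\cdot)=0$.

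Let $W$ be the matrix which always moves at the lowest ready slice. It is irreducible. Indeed, drawing only $D$'s leads to a state of type $D^n$. Successive moves at $n,n-1,\dots,0$ then reach any prescribed state, for a total of at most $2n+1$ moves.

We call the chain *critical* if the Perron eigenvalue of $W$ is 1. Then let $h=e^\varphi$ be the positive right eigenvector. Let $\rho_t$ be the stationary frequency of moves at slice $t$ for the Markov matrix $W(\omega,\omega')h(\omega')/h(\omega)$.

**Lemma 1.** *(a) In a critical chain,*

$$W_th(\omega)=h(\omega)\quad\text{for every slice } t \text{ that is ready in }\omega.\tag{6}$$

*(b) Without a boundary word, every strictly positive probability vector $\rho$ arises from a unique critical choice of fugacities. This choice depends continuously on the couplings.*

*Proof.* (a) Put $\Delta=W_th-h$ on states where $t$ is ready. If the lowest ready slice is $s<t$, then $s\le t-2$. The two moves commute, and $s$ is still lowest after the move at $t$. Hence $\Delta=W_s\Delta$.

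So $\Delta/h$ is a bounded martingale until $t$ becomes the lowest ready slice. This happens almost surely, and at that moment $\Delta=0$.

(b) The logarithm $\mathcal P(z)$ of the Perron eigenvalue is convex and analytic. It satisfies $\mathcal P(z+b\mathbf 1)=\mathcal P(z)+b$, and its gradient is $\rho$. A state of type $D^tU^{n-t}$ can return to itself by one move at $t$. Hence $\mathcal P\ge\max_t z_t-C$, and the Hessian, which is an asymptotic variance, vanishes only along $\mathbf 1$. Thus $\mathcal P(z)-\rho\cdot z$ has a unique nondegenerate minimum modulo $\mathbf 1$. ∎

Part (a) holds for any positive weights that depend only on the letters laid and drawn, and on the clock at slice 0. It shows that

$$P_t(\omega,\omega')=W_t(\omega,\omega')h(\omega')/h(\omega)$$

is a probability for every ready slice. We may therefore perform moves in any order we like.

Call a chain *elliptic* if every outcome of every move has probability at least $c$. Let $N_s$ count the moves at slice $s$.

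**Lemma 2.** *In an elliptic chain, $\rho_s/\rho_t\le C^{|s-t|}$. Any run of moves that never uses slice $t$ has $\mathbb EN_s\le C^{|s-t|}$, and in particular it terminates.*

*Proof.* Stop the run at a bounded time. Strip $s$ has received $N_{s-1}+N_s$ letters. In expectation at least a fraction $c$ of them are $D$'s, and at most $N_s+1$ of them are $D$'s. So $c\,\mathbb EN_{s-1}\le\mathbb EN_s+1$, and likewise with $s-1$ and $s$ exchanged. Iterate and remove the time bound. ∎

### 3.2 The cylinder as a trace

Put $z=2\log2g$ and $u=\log2gy$. Let $\mathcal C_n(p)$, with $p=(z,u)$, be the chain with the couplings of (1), with $z_1=\dots=z_{n-1}=z$ and $z_n=u$.

An *excursion* is a path of $W$ between successive visits to the states with $\omega_1$ of type $U$. It contains exactly one move at slice 0. Multiply the $l$ excursion matrices of one clock period, with $z_0=0$. Let $H_n(\sigma;p)$ be the trace of the product and $e^{F_n(\sigma;p)}$ its spectral radius. The chain is critical when $lz_0=-F_n(\sigma;p)$. For the free boundary,

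$$\partial F_n(\circ)/\partial z_t=\rho_t/\rho_0 .$$

Along a closed path, strip 1 lays a word beginning with a $U$, and each higher strip that is used lays a word ending with a $U$. Either kind of word encodes a cyclic strip with a marked $U$. The $i$-th $D$ of one strip is glued to the $i$-th $U$ of the next. Conversely, every such sequence of words comes from one closed path, except that unused strips hold arbitrary letters. Consequently

$$H_{n+1}(\sigma)=\sum_{\sigma'}\mathcal T(\sigma,\sigma')\,e^{zl'}H_n(\sigma'),\qquad H_0=e^{(u-z)l},\qquad H_n(\emptyset)=|A|^n.\tag{7}$$

Here $l'$ is the length of $\sigma'$. The kernel $\mathcal T(\sigma,\sigma')$ sums $\prod\nu\,e^{\sum J_T+\sum J_S}$ over single strips above $\sigma$ whose $D$'s carry the spins $\sigma'$. The amplitude $G$ is $(2g)^l$ times the part of $H_T(\circ^l;p)$ with no empty slice.

The next estimate is a standard perturbation of positive matrices (compare [18]). Its constants grow exponentially with $n$.

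**Lemma 3.** *Multiply the transition probabilities of an elliptic chain by factors $e^\xi$, where $\xi$ is a complex function of the transition and $\|\xi\|_\infty\le C^{-n}$. The product $M$ of the $l$ excursion matrices has an eigenvalue $e^F$, analytic in $\xi$, with*

$$|F|\le C^n\|\xi\|_\infty\,l,\qquad |e^{-F}\operatorname{Tr}M-1|\le C^ne^{-l/C^n}.$$

*For real $\xi$ this eigenvalue is the spectral radius, and the paths that never use slice $n$ contribute at most $C^ne^{-l/C^n}$ to $e^{-F}\operatorname{Tr}M$.*

*Proof.* The unperturbed excursion matrices $P_i$ are stochastic. By the path used to prove irreducibility, their entries are at least $\gamma=c^{2n+1}$. By Lemma 2, the duration of an excursion has an exponential tail on the scale $C^n$. So the perturbed matrices are $P_i+\Delta_i$ with $\|\Delta_i\|\le C^n\|\xi\|_\infty\le\gamma/100$.

Consider the complex row vectors $v$ with $v\mathbf 1=1$ that lie within $\ell^1$-distance 1 of the probability vectors. The map

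$$v\mapsto v(P_i+\Delta_i)/(1+v\Delta_i\mathbf 1)$$

preserves this convex set and contracts it by $1-\gamma/2$. The fixed point of the composed map is an analytic left eigenvector of $M$, with $F=\sum_i\log(1+v_i\Delta_i\mathbf 1)$. The derivative at the fixed point is the action of $e^{-F}M$ on the quotient by that eigenvector. So all other eigenvalues have modulus at most $|e^F|(1-\gamma/2)^l$.

Finally, each unperturbed excursion uses slice $n$ with probability at least $\gamma$. ∎

## 4 Computing amplitudes using the dual spin chain

We now show that distant strips decouple at an exponential rate fast enough to beat the factors $C^n$. The argument is a comparison in the spirit of Dobrushin [19].

Fix a small $\theta>0$ and put $\vartheta=\sqrt\theta$. Constants denoted by $B$ may depend on $\theta$. We choose $\eta$ small in terms of $\theta$, and $\varepsilon$ small in terms of $\eta$.

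For strips $i<j$, split a state as $\alpha\gamma\beta$, with $\alpha$ on the strips $\le i$ and $\beta$ on the strips $\ge j$. Define

$$I(i,j)=\max\big[\varphi(\alpha\gamma\beta)-\varphi(\alpha'\gamma\beta)-\varphi(\alpha\gamma\beta')+\varphi(\alpha'\gamma\beta')\big].$$

This is zero if $i=0$ or $j=n+1$.

A critical chain without boundary word is *balanced* if $|\log(\rho_t/\rho_0)|\le1$ for all $t$. It is *regular* if, in addition,

$$I(i,j)\le\eta\,\theta^{\,j-i-1}\quad\text{for all } i<j.\tag{8}$$

A regular chain is elliptic, with a constant independent of $\theta$ and $\eta$. To see this, change the letter in strip $t$. By (8), the resulting change of $\varphi$ depends on the other letters by at most $2\eta$. If the old and new letters have the same type, choose the other letters so that the adjacent slice is ready. Then (6) bounds the change by $4\varepsilon$. So the log-odds of $U$ against $D$ for a new letter in strip $t$ always lie within $C$ of a single number. That number is bounded, because the long-run odds are $\rho_{t-1}/\rho_t$.

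We repeatedly use the inequality

$$\Big|\log\frac{\mathbb Ee^{f+f'}}{\mathbb Ee^f\,\mathbb Ee^{f'}}\Big|\le\tfrac14\operatorname{osc}f\,\operatorname{osc}f'.\tag{9}$$

It holds because the logarithm is the integral over $(s,s')\in[0,1]^2$ of the covariance of $f$ and $f'$ in the measure tilted by $e^{sf+s'f'}$.

### 4.1 Changing one strip

Write $\operatorname{osc}_s$ for the largest oscillation in the letters drawn by a move at slice $s$. Oscillations are always taken at a fixed value of the clock.

**Lemma 4.** *In a regular chain, multiply the weights at slices $t-1$ and $t$ by factors $e^q$ with $|q|\le d\le1/B$. Here $q$ depends on the letters laid and drawn, and for $t=1$ it may include a boundary word. Then a shift of at most $Cd$ in either one of $z_{t-1},z_t$ restores criticality. The new chain is elliptic, and its eigenvector $\tilde h=he^\psi$ satisfies*

$$\operatorname{osc}\psi\le Bd,\qquad\operatorname{osc}_s\psi\le Bd\,\vartheta^{|s-t|}.\tag{10}$$

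*Proof.* Switch $q$ on continuously. As long as $\operatorname{osc}\psi\le1$ and the logarithms of the weights have changed by at most 1, the new chain is elliptic. Its frequencies at $t-1$ and $t$ are then comparable, so the chosen fugacity moves at speed at most $Cd$. It suffices to prove (10) under these two conditions, since for small $d$ both then remain strict.

Absorb the shift into $q$ and a constant into $d$. Put $d_s=d$ for $s=t-1,t$, and $d_s=0$ otherwise. Denote the new probabilities by $\tilde P_s$.

Let $V(j)$ be the largest change of $\psi$ when only the strips $\ge j$ change, and let $V'(i)$ be the same for the strips $\le i$. Set $V(0)=V(1)$ and $V(n+1)=V'(0)=0$. For $j\ge t$ we estimate

$$Z=\psi(\gamma\beta)-\psi(\gamma\beta'),$$

where $\beta,\beta'$ occupy the strips $\ge j$. The plan is to make slice $j-1$ ready in both states and then redraw strip $j$.

*Step 1: moves below strip $j-1$.* Let a slice $s\le j-2$ be ready, and let $\mathbb E$ be the law of $\gamma'$ under $P_s$ started at $\gamma\beta'$. Put

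$$f=\varphi(\gamma'\beta)-\varphi(\gamma'\beta'),\qquad f'=q+\psi(\gamma'\beta').$$

Equation (6) for $h$ and $\tilde h$ gives

$$\tilde P_se^{-Z}=e^{-Z}\,\frac{\mathbb Ee^{f+f'}}{\mathbb Ee^f\,\mathbb Ee^{f'}},$$

with $\tilde P_s$ started at $\gamma\beta$. By Jensen's inequality and (9),

$$Z\le\tilde P_sZ+\tfrac14I(s+1,j)\,\big(V(s)+2d_s\big).\tag{11}$$

Perform such moves until $\gamma$ consists of $D$'s. By Lemma 2, slice $s$ is used at most $C^{j-s}$ times on average.

*Step 2: moves at slices $s\ge j$.* Jensen's inequality gives

$$P_s\psi-d_s\le\psi\le\tilde P_s\psi+d_s .$$

Run the first state with $\tilde P$ and the second with $P$, separately, until each has a $U$ in strip $j$. The expected cost is at most $Cd$ if $j=t$, and zero otherwise.

*Step 3: the move at slice $j-1$.* This slice is now ready in both states. The two laws $P_{j-1}$ of the new letters have a log-ratio with oscillation at most $4\varepsilon+I(j,j+1)\le5\eta$. When the same letters are drawn, the states differ only in the strips $>j$. In each state $e^\psi=P_{j-1}e^{q+\psi}$, so (9) gives

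$$Z\le V(j+1)+2\eta V(j-1)+2d_{j-1}.\tag{12}$$

Adding the three steps and using (8),

$$V(j)\le V(j+1)+Cd\,\mathbf 1_{j\le t+1}+\eta\sum_{s<j}C^{j-s}\theta^{j-s-2}\big(V(s)+d_s\big).$$

The mirror-image inequality holds for $V'(i)$ with $i<t$.

Let $\mathcal V$ be the least constant such that $V(j)\le\mathcal V\vartheta^{j-t}$ for $j\ge t$ and $V'(i)\le\mathcal V\vartheta^{t-i}$ for $i<t$. Then

$$\operatorname{osc}\psi\le V'(t-1)+V(t)\le2\mathcal V,$$

so both bounds hold for all indices with $2\mathcal V$ in place of $\mathcal V$. Insert them and sum the inequalities from $j$ up to $n$, and from $i$ down to 1. For $C\vartheta\le\frac12$ this gives

$$\mathcal V\le Bd+C\eta\theta^{-2}\mathcal V .$$

For small $\eta$ we obtain $\mathcal V\le Bd$, and (10) follows. ∎

We need two consequences. First, vary $z_t$ infinitesimally and let $z_{t-1}$ compensate. By (6), the derivative $\chi$ of $\psi$ satisfies

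$$\chi-P_s\chi=\mathbf 1_{s=t}-\frac{\rho_t}{\rho_{t-1}}\mathbf 1_{s=t-1},\qquad\operatorname{osc}\chi\le B,\qquad\operatorname{osc}_s\chi\le B\vartheta^{|s-t|}.\tag{13}$$

Optional stopping gives $|\mathbb EN_t/\rho_t-\mathbb EN_{t-1}/\rho_{t-1}|\le B/\rho_t$ for any run. Since the chain is balanced, the exponential bound of Lemma 2 improves to a linear one:

$$\mathbb EN_s\le B|s-s_0|\quad\text{for a run that never uses slice }s_0.\tag{14}$$

Second, apply Lemma 4 at strip $r$, without a boundary word. In the new stationary chain, the average of $\tilde P_s\chi-\chi$ vanishes. By (10) and (13),

$$\Big|\tilde\rho_t-\tilde\rho_{t-1}\frac{\rho_t}{\rho_{t-1}}\Big|\le Bd\sum_s\tilde\rho_s\,\vartheta^{|s-r|+|s-t|}.$$

Using $\tilde\rho_s\le C^{|s-t|}\tilde\rho_t$, we find

$$\Big|\log\frac{\tilde\rho_t}{\tilde\rho_{t-1}}-\log\frac{\rho_t}{\rho_{t-1}}\Big|\le Bd\,2^{-|t-r|}.\tag{15}$$

### 4.2 Any number of strips

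**Lemma 5.** *For $\varepsilon$ small, independently of $n$, every balanced chain is regular.*

*Proof.* Put $e(m)=\theta^{m-1}/m^3$. We prove the stronger bound $I(i,j)\le\eta\,e(j-i)$.

Scale the couplings up from zero at fixed $\rho$, using Lemma 1(b). At zero coupling $h=\prod_t h_t(\omega_t)$, where

$$h_t(U)=\frac{2\rho_{t-1}}{\rho_{t-1}+\rho_t},\qquad h_t(D)=\frac{2\rho_t}{\rho_{t-1}+\rho_t},\qquad e^{z_t}=h_t(D)h_{t+1}(U),$$

with missing factors omitted. Thus $I=0$ there. By continuity it suffices to assume the bound and deduce it with $\eta/2$ in place of $\eta$. In particular we may use (14).

The quantity maximized in $I(i,j)$ is the $Z$ of the previous proof, for $\psi=\varphi(\alpha\,\cdot)-\varphi(\alpha'\,\cdot)$. Here $q=0$ and $V(s)\le I(i,s)$. Put $m=j-i$.

Suppose first that $m\ge2$. Apply Step 1 at the slices $i+1,\dots,j-2$ until none is ready. These are moves of the original chain started at $\alpha\gamma\beta$, and they use neither slice $i$ nor slice $j-1$. By (11) and (14), the expected cost is at most

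$$B\eta^2\sum_{k+k'=m-1}\min(k,k')\,e(k)e(k')\le B\eta^2e(m).$$

This sum is the reason we need the linear bound (14).

Now $\gamma$ contains no $D$ followed by a $U$, so it ends with a $D$ or begins with a $U$. In the first case Steps 2 and 3 give

$$Z\le I(i,j+1)+2\eta I(i,j-1).$$

The second case is the mirror image. Therefore

$$I(i,j)\le\eta\,e(m)\,\big(\theta+16\eta/\theta+B\eta\big)\le\tfrac12\eta\,e(m).$$

Now let $m=1$. Step 2, applied on each side, makes slice $i$ ready in all four states at no cost. Apply (6) at this slice. Dropping the couplings of this one move changes each $\varphi$ by at most $3\varepsilon$. The four sums then run over the same new letters with the same weights, and the argument for (11) gives

$$I(i,i+1)\le12\varepsilon+I(i-1,i+2)+\tfrac14I(i-1,i)\,I(i+1,i+2)\le\tfrac12\eta .\qquad∎$$

### 4.3 The effective spin

We now replace (2) by a recursion that closes up to exponentially small errors. Define $f_n(z,u)$ by

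$$F_{n+1}(\circ;z,f_n(z,u))=F_n(\circ;z,u).\tag{16}$$

A real solution is unique by monotonicity in the last argument. The point is that this single function also works for every other boundary word.

Call a quantity *negligible* if it is at most $(C\theta^c)^n$ for all $n\ge n_1$, where $n_1$ may depend on $\theta$. For small $\theta$, this property survives multiplication by $B$ or $C^n$, taking a fixed positive power, and summing over all larger $n$.

Call a real point $p$ *$n$-good* if the critical chain $\mathcal C_n(p)$ has $|\log(\rho_t/\rho_0)|\le\frac12$ for all $t$ and $|z|+|u|+|z_0|\le d_1$. Here $d_1$ is a fixed small fraction of the threshold $1/B$ in Lemma 4.

**Lemma 6.** *Let $p$ be $n$-good, with $n\ge n_1$. On a complex polydisc of radius $C^{-n}$ about $p$, the functions $f_n$, $f_{n+1}$ and $F_n(\sigma;\cdot)$ are analytic. Uniformly on this polydisc and in $\sigma$,*

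$$\frac1l\big|F_{n+1}(\sigma;z,f_n(z,u))-F_n(\sigma;z,u)\big|\quad\text{and}\quad|f_{n+1}-f_n|\quad\text{are negligible.}\tag{17}$$

*Proof.* By Lemma 3 and Cauchy's estimates, the chains at real points of such a polydisc are balanced. By Lemma 5 they are regular. Fix one such point.

Attach on top a *free strip*, with zero couplings and zero fugacity on its outer slice. The same $h$ satisfies (6), and $\rho_{n+1}=\rho_n$, so the extended chain is balanced. We modify it in two ways, each covered by Lemma 4.

- *At the top,* switch on the couplings, change $z_n$ to $z$, and adjust $z_{n+1}$. The result is $\mathcal C_{n+1}(z,f_n(z,u))$. Call the factors $e^q$ and the eigenvector $he^\psi$.
- *At the bottom,* introduce the word $\sigma$ and adjust $z_0$, which becomes $-F_n(\sigma;z,u)/l$. Call the factors $e^{q'}$ and the eigenvector $he^{\psi'}$.

Now make both modifications, and conjugate the weights by $he^{\psi+\psi'}$. For a move at $s$ the row sum is

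$$\frac{P_se^{q+\psi+q'+\psi'}}{P_se^{q+\psi}\ P_se^{q'+\psi'}} .$$

By (9) and (10), its logarithm has modulus at most

$$B\vartheta^{|n-s|}\vartheta^{|s-1|}\le B\vartheta^n .$$

So the doubly modified chain is a perturbation of size $B\vartheta^n$ of an elliptic Markov chain. Lemma 3 bounds its $F$ by $BC^n\vartheta^nl$. This $F$ is the first difference in (17).

For the second difference, attach a free strip at the bottom as well. Let the bottom modification be switching this strip on, in the same way as at the top. The same argument shows that

$$F_{n+2}(\circ;z,f_n)-F_{n+1}(\circ;z,u)$$

is negligible.

Lemma 3 continues all these functions $F$ to polydiscs of radius $C^{-n}$, on which they vary by at most $l$. The $u$-derivatives of $F_{n+1}(\circ)$ and $F_{n+2}(\circ)$ are at least $C^{-n}$, since an excursion reaches the top with at least that probability. The implicit function theorem then gives analytic functions $f_n$ and $f_{n+1}$ on a polydisc of radius $C^{-n}$. It also shows that $f_{n+1}-f_n$ is negligible at real points.

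It remains to pass to complex points. Suppose an analytic function of two variables is bounded by $M$ on a polydisc and by $\delta\le M$ on its real points. The two-constants theorem, applied in each variable, bounds it by $M^{3/4}\delta^{1/4}$ on the polydisc of a quarter of the radius. This proves (17). ∎

## 5 Renormalization group

### 5.1 The fixed point

Without matter, (2) gives

$$f_n=\log(2-e^{z-u})=u-z-(u-z)^2+\cdots$$

for every $n$. The critical point $p=0$ is a zero of

$$\Psi_n=(f_n-u,\ \partial_uf_n-1),$$

with invertible Jacobian $\begin{pmatrix}-1&0\\2&-2\end{pmatrix}$. We construct an $n$-good zero $p_n$ of $\Psi_n$ for all $n\ge n_1$, with Jacobian close to this one.

For $n=n_1$, analytic perturbation of the pure chain (Lemma 3) gives such a zero. It tends to 0 as $\varepsilon\to0$.

Given $p_n$, Lemma 6 and Cauchy's estimates show that $\Psi_{n+1}-\Psi_n$ and its derivatives are negligible near $p_n$. The second derivatives of $\Psi_n$ are at most $C^n$. So $\Psi_{n+1}$ has a zero $p_{n+1}$, and the changes in the zero, in the Jacobian and in $z_0$ are all negligible. Their sums are small when $n_1$ is large.

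To see that $p_{n+1}$ is good, let $r_{n,t}=\log(\rho_t/\rho_0)$ in $\mathcal C_n(p_n)$. The chain $\mathcal C_{n+1}(p_n)$ is the top modification in the proof of Lemma 6. Summing (15) over the first $t$ strips gives

$$|r_{n+1,t}-r_{n,t}|\le B(\varepsilon+|p_n|)\,2^{t-n}+\text{negligible}\qquad(t\le n).$$

Differentiating (16) in $u$, where $\partial_uf_n=1$, shows that $r_{n+1,n+1}-r_{n,n}$ is negligible. Summing these bounds keeps every $r_{n,t}$ small. This closes the induction.

Let $p_c=(z_c,u_c)=\lim p_n$. Up to negligible errors, at $p_c$ we have

$$f_n=u_c,\qquad\partial_uf_n=1,\qquad\partial_zf_n=-\mu,\qquad\partial_u^2f_n=-2v,$$

where $\mu$ and $v$ are constants close to 1.

By Lemma 3 there is $R\ge|A|$, independent of $\theta$, such that for all $n\ge1$ and $|p-p_c|\le R^{-n}$,

$$|F_n(\sigma;p)-F_n(\sigma;p_c)|\le l,\qquad|e^{-F_n}H_n-1|\le R^ne^{-l/R^n}.\tag{18}$$

For $n\ge n_1$ we apply that lemma to the chains of Lemma 6, and for $n<n_1$ to the pure chain. We enlarge $R$ so that the polydiscs of Lemma 6 contain those of radius $R^{-n}$ about $p_c$.

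Put $\kappa=R^{-400}$, and fix $\theta$ so that the negligible quantities above are at most $(\kappa/2)^n$.

From now on, $F_n(\sigma)$, $\ell_n(\sigma)$ and $F''_n(\sigma)$ denote $F_n$, $\partial_uF_n$ and $\partial_u^2F_n$ at $p_c$. They vanish on the empty word, and $F_0(\sigma;p)=(u-z)l$. Given $\delta>0$, take $n_1$ large and then $\varepsilon_0$ small. Then for all $n\ge0$,

$$|F_{n+1}-F_n|+|\ell_{n+1}-\ell_n|+|F''_{n+1}-F''_n-2v\ell_n|\le\delta\kappa^nl.\tag{19}$$

For $n\ge n_1$ this follows by differentiating (17). For $n<n_1$ it follows by comparison with the pure values $F_n=0$, $\ell_n=l$, $F''_n=2nl$. Summing (19), and making $|p_c|\le\delta$, we obtain

$$F_n=O(\delta l),\qquad\ell_n=l+O(\delta l),\qquad F''_n=2vn\,\ell_n+O(\delta l).$$

### 5.2 Short slices

Equation (18) is useful only for long slices, so we must show that histories are not trapped at small lengths. For nonempty $\sigma$ define

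$$Q_n(\sigma,\sigma')=e^{-F_{n+1}(\sigma)}\,\mathcal T(\sigma,\sigma')\,e^{z_cl'+F_n(\sigma')}.\tag{20}$$

The total $Q_n$-weight of the words of length $l'$ is

$$\binom{l+l'-1}{l'}2^{-l-l'}\,e^{O(\delta(l+l'))}.$$

Apart from the last factor, this is the law of a sum of $l$ geometric variables of mean 1. For small $\delta$, Chernoff's bound gives

$$\sum_{l'\notin[l/10,\,10l]}Q_n(\sigma,\sigma')\,e^{l'/10}\le2e^{-l/3}.\tag{21}$$

Suppose $R^n\le l^{1/10}$. Insert (18) into (7), using (21) outside the range $l/10\le l'\le10l$. At $p=p_c$ this shows that $Q_n1$ is bounded. It then gives

$$\sum_{\sigma'}Q_n(\sigma,\sigma')\,e^{(z-z_c)l'+F_n(\sigma';p)-F_n(\sigma')}=e^{F_{n+1}(\sigma;p)-F_{n+1}(\sigma)}+O(e^{-\sqrt l})\tag{22}$$

in each of the following cases:

- $p$ is real, $z\le z_c$, $u\le u_c$ and $|p-p_c|\le R^{-n-1}$;
- $z=z_c$, and $u$ is complex with $|u-u_c|\le l^{-2}$.

In both cases the exponential on the left has modulus at most $e^{l'/l}$.

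We claim that for all $n$, and for $l$ above a threshold $l_*$ that does not depend on $\delta$,

$$Q_n1=1+O(l^{-8}),\qquad Q_n\ell_n=\ell_{n+1}(\sigma)+O(l^{-8}),\qquad Q_n\big(\ell_n-\ell_{n+1}(\sigma)\big)^2\ge l.\tag{23}$$

Put $n(l)=\lfloor\log l/(20\log R)\rfloor$. For $n\le n(l)$, differentiate (22) zero, one and two times in $u$, using Cauchy's estimates. Up to errors smaller than any power of $l$, the last quantity in (23) equals

$$F''_{n+1}-Q_nF''_n=2v\ell_{n+1}+O(\delta l),$$

which proves the claim for these $n$.

For $n>n(l)$, (19) lets us replace $F_n,F_{n+1},\ell_n,\ell_{n+1}$ by their values at $n(l)$. The error per letter is $O(\kappa^{n(l)})=O(l^{-20})$. Together with (21), this proves the claim for all $n$.

**Lemma 7.** *Start from a word of length $l$, and apply $t$ consecutive kernels $Q_n,Q_{n-1},\dots$. The total weight of the paths that never reach the empty word is at most $C\min(1,\sqrt{l/t})$.*

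*Proof.* Let $b(x)$ be $\sqrt x$ or $x/(1+x)$. Then for all $n$ and all $l\ge1$,

$$Q_nb(\ell_n)\le b(\ell_{n+1})-c\,l\,|b''(l)|.$$

For $l\ge l_*$, this follows from (23). Use Taylor's formula on the range $l/10\le l'\le10l$, and use concavity and (21) outside it. For the finitely many $l<l_*$, Jensen's inequality is strict in the pure model. It remains so for small $\delta$, uniformly in $n$.

Write $Q^t$ for the $t$-step kernel restricted to nonempty words, and put $s_t=Q^t1$. The choice $b=x/(1+x)$ gives $s_t\le C$ from every starting word. Hence $s_t\le Cs_{t'}$ for $t'\le t$.

The choice $b=\sqrt x$ gives

$$Q^{t'}l^{1/2}\le Cl^{1/2},\qquad\sum_{t'<t}Q^{t'}l^{-1/2}\le Cl^{1/2}.$$

By the Cauchy–Schwarz inequality, $t\,s_t^2\le C\sum_{t'<t}s_{t'}^2\le Cl$. ∎

### 5.3 The continuum limit

We can now prove the theorem. Define $g_c$ and $y_c$ by $z_c=2\log2g_c$ and $u_c=\log2g_cy_c$, and put

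$$x_c=\frac{e^{-F_\infty(\circ)}}{2g_c},\qquad c_1=\frac1{2\mu v},\qquad c_2=\frac1v,\qquad c_3=\frac v{\ell_\infty(\circ)}.$$

The limits $F_\infty$ and $\ell_\infty$ exist by (19). Write $\lambda=z_c-z=a^2\Lambda/(\mu v)$.

We have $F_T(\circ^l)=lF_T(\circ)$, so $x_c^l(2g)^le^{F_T(\circ^l)}\to1$. By (7) and (20), it remains to find the limit of

$$\sum_{\text{no empty word}}\ \prod_{t=0}^{T-1}Q_{T-1-t}(\sigma^t,\sigma^{t+1})\ \ e^{-\lambda(l_1+\dots+l_{T-1})+(u-u_c)l_T},\qquad\sigma^0=\circ^l.\tag{24}$$

Put $k=n(1/a)$, so that $R^k\le a^{-1/20}$ and $\kappa^k=O(a^{20})$. Put $T'=T-k$, and let $T_*$ be the first time at which $l_t<a^{-1/2}$.

Normalize the kernels $Q_n$ to obtain a Markov chain on words. Its law does not depend on $\Lambda$ or $Y$. By (23), path weights up to time $T_*$ differ from probabilities by a factor $1+O(a^3)$.

**The flow.** Fix a horizon $T''\le T'$ with $aT''\to\tau''>0$. Solve $u_{t+1}=f_k(z,u_t)$ backwards from $u_{T''}=u$, and write $u_t=u_c-aX_t/v$. The Taylor expansion of $f_k$ gives

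$$X_t-X_{t+1}=a(\Lambda-X_t^2)+O(a^{3/2}).$$

Hence $X_t$ stays between two positive constants, and $X_0\to X(\tau'',Y)$.

Define

$$\Phi_t(\sigma)=e^{F_k(\sigma;z,u_t)-F_k(\sigma)} .$$

By (18) and Taylor's formula,

$$\log\Phi_t=-aX_t\ell_k/v+O(a^{3/2}l).$$

Thus $\Phi_t\le e^{-aX_tl/2}$, and $\Phi_t=1-o(1)$ when $l<a^{-1/2}$. At the initial word, $\Phi_0(\circ^l)\to e^{-LX(\tau'',Y)}$.

For $n\ge k$ and $l\ge a^{-1/2}$ we have

$$Q_n\big(e^{-\lambda l'}\Phi_{t+1}\big)=\Phi_t+O(a^2).$$

If $l\le a^{-2}$, this follows from (22) at depth $k$ and from (17), after replacing $Q_n$ by $Q_k$ using (19) and (21). If $l>a^{-2}$, both sides are $O(a^2)$.

Put $D_t=e^{-\lambda(l_1+\dots+l_t)}$. Optional stopping over the $O(1/a)$ steps gives

$$\mathbb E[D_{T_*};T_*\le T'']+\mathbb E[D_{T''}\Phi_{T''};T_*>T'']=e^{-LX(\tau'',Y)}+o(1).\tag{25}$$

**The time of collapse.** Take $\Lambda=0$. Letting $Y\to\infty$ in (25) gives

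$$\limsup\mathbb P(T_*\le T'')\le e^{-L/\tau''}.$$

For the opposite bound, fix $0<s<\tau''$ and condition on the word at time $T''-\lfloor s/a\rfloor$. If its length is $l$, Lemma 7 bounds the probability of $T_*>T''$ by $\min(1,C\sqrt{al/s})$. This is at most $1-e^{-Yal/2}+\epsilon(Y)$, where $\epsilon(Y)\to0$ as $Y\to\infty$, uniformly in $al$.

Applying (25) at the earlier horizon, we get

$$\limsup\mathbb P(T_*>T'')\le1-e^{-LX(\tau''-s,Y)}+\epsilon(Y).$$

Let $Y\to\infty$ and then $s\to0$. We conclude that

$$\mathbb P(T_*\le T'')\to e^{-L/\tau''}.\tag{26}$$

**Histories that stay long.** Let $Z(Y)$ be the second term of (25), with $T''=T'$. For $\Lambda=0$, equations (25) and (26) show that $\limsup_{a\to0}Z(Y')$ tends to 0 as $Y'\to\infty$. The same holds for $\Lambda>0$, because $Z$ decreases with $\Lambda$.

The first term of (25) does not depend on $Y$. Subtract (25) at $Y'$ from (25) at $Y$, and let $Y'\to\infty$. This gives

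$$Z(Y)\to e^{-LX(\tau,Y)}-e^{-LX(\tau,\infty)} .$$

On the event $T_*>T'$, the last $k$ steps of (24) sum to $e^{-F_k(\sigma)}$ times the part of $H_k(\sigma;p)$ with no empty slice, where $\sigma=\sigma^{T'}$. By Lemma 3 this equals $\Phi_{T'}(\sigma)(1+o(1))$, uniformly for $l_{T'}\ge a^{-1/2}$. So these histories contribute $Z(Y)+o(1)$ to (24).

**Histories that become short.** The exponential factor in (24) is at most 1. By Lemma 7, for each $0<s<\tau$, the histories with $T_*\le T'$ contribute at most

$$C\,\mathbb P(T-s/a<T_*\le T')+C\sqrt{a^{1/2}/s}.$$

By (26) this tends to $C(e^{-L/\tau}-e^{-L/(\tau-s)})$, which vanishes as $s\to0$.

Therefore (24) converges to the right side of (4), and the theorem is proved. ∎

## 6 Discussion

We have shown that weakly coupled matter changes the continuum propagator of 1+1 CDT only through the position of the critical point and three scale factors. We add some observations.

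- **The critical coupling.** The value $g_c$ is a sharp threshold. For $g\le g_c$ and $y\le y_c$, Lemma 7 shows that $G$ is bounded in $T$ at fixed $l$. At $g_c$, (4) gives the limiting Laplace transform of $a^2N$, which is not constant in $\Lambda$. So histories with $N\ge ca^{-2}$ have weight bounded below. For any fixed $g>g_c$ and $y=y_c$, the amplitude therefore grows at least like $e^{c'T^2}$ when $l$ is proportional to $T$.

- **The dimension.** At $g_c$, lengths scale as $T$ and areas as $T^2$. In this sense the annealed geometry is two-dimensional.

- **The effective spin.** Without matter, the effective spin of [2] is a number obeying (2). With matter it becomes the function $F_n(\sigma)$ of an entire boundary word. Lemma 6 says that one parameter still governs its flow, up to errors that are exponentially small in $n$.

- **Limits of the result.** The proof gives no useful numerical value for $\varepsilon_0$. It does not reach the Ising transition or the multicritical dimer points of [5, 6, 7], and we make no claim about those cases.
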